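\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Sc}{\mathrm{Scal}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\AVR}{\mathrm{AVR}}

\begin{document}

\begin{center}{\Large\sc
Rigidity of the sharp Sobolev trace inequality\\
under non-negative Ricci curvature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We prove the boundary counterpart of Ledoux's rigidity theorem. A complete $n$-manifold with non-negative Ricci curvature and convex boundary, on which the $L^p$ Sobolev trace inequality holds with the Euclidean constant, is a half-space. All $n\ge3$ and all $1<p<n$ are allowed. When the boundary also has non-negative Ricci curvature, an arbitrary trace constant yields an optimal lower bound for the volume growth of the boundary. This determines the best constant on products with a half-line.
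\bigskip

\noindent{\it Keywords}: Sobolev trace inequality; Ricci curvature; convex boundary; rigidity; volume growth.

\noindent{\it MSC}: 53C21, 53C24, 46E35.
\end{abstract}

\section{Introduction and statement of main results}

Fix an integer $n\ge3$ and an exponent $p\in(1,n)$, and write
\[
m=n-1,\qquad q=\frac{(n-1)p}{n-p},\qquad \eta=\frac{n-p}{p-1},\qquad
\gamma=n+\eta=\eta q=(\eta+1)p.
\]
On the half-space $\R^n_+=\{x_n\ge0\}$, the \emph{Sobolev trace inequality} reads
\[
\left(\int_{\partial\R^n_+}|u|^q\right)^{\frac1q}\le
K\left(\int_{\R^n_+}|\nabla u|^p\right)^{\frac1p}
\quad\text{for all } u\in{\rm Lip}_0(\R^n_+).
\]
Here ${\rm Lip}_0$ denotes compactly supported Lipschitz functions, which need not vanish on the boundary. The best constant is
\begin{equation}\label{K}
K=\eta^{\frac{1-p}{p}}\,b^{-\frac1\gamma},\qquad
b:=\int_{\R^m}(1+|x|^2)^{-\gamma/2}\,dx,
\end{equation}
and it is attained by the functions
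\begin{equation}\label{extr}
u_\lambda(x)=|x+\lambda e_n|^{-\eta},\qquad\lambda>0.
\end{equation}
This is due to Escobar \cite{Esc1} and Beckner \cite{Bec} for $p=2$, and to Nazaret \cite{Naz} for all $p$.

Ledoux \cite{Led} showed that $\R^n$ is the only complete manifold without boundary which has non-negative Ricci curvature and satisfies the Sobolev inequality with the Euclidean constant. Quantitative forms were found by Xia \cite{Xia} and by Balogh and Krist\'aly \cite{BK}. We answer the corresponding question for the trace inequality, which, as far as we know, had not been settled.

Throughout, $(M,g)$ is a smooth, connected, metrically complete Riemannian $n$-manifold with smooth non-empty boundary $\Sigma$. The Riemannian measures of $M$ and $\Sigma$ are $\mu$ and $\sigma$. The boundary is \emph{convex} if $\II(X,Y):=\langle\nabla_XY,\nu\rangle$ is non-negative definite, where $\nu$ is the inner unit normal. For $C>0$ we consider
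\[
\left(\int_\Sigma|u|^q\,d\sigma\right)^{\frac1q}\le
C\left(\int_M|\nabla u|^p\,d\mu\right)^{\frac1p}
\quad\text{for all }u\in{\rm Lip}_0(M).
\eqno{({\bf T})_C}
\]

\begin{theorem}\label{main}
Let $n\ge3$ and $1<p<n$, and let $(M,g)$ have non-negative Ricci curvature and convex boundary. Then $({\bf T})_K$ holds if and only if $(M,g)$ is isometric to $\R^n_+$.
\end{theorem}

\begin{remark}\rm
(a) Neither curvature hypothesis can be dropped; see Example~\ref{ex}.

(b) Ledoux's argument does not carry over directly, for two reasons. First, the extremals \eqref{extr} are centered outside the manifold. Second, $({\bf T})_K$ involves the area of $\Sigma$, for which no sharp Bishop inequality is known. Bounds of this kind are the subject of conjectures of Wang \cite{Wang}, and our proof does not need them.

(c) The closest earlier work concerns $p=2$, where the problem is related to the conformally covariant Yamabe problem on compact manifolds with boundary; see Escobar \cite{Esc2}, Marques \cite{Mar} and Almaraz \cite{Alm}. For general $p$, the effect of the mean curvature on concentrating test functions in Euclidean domains was computed by Fern\'andez Bonder and Saintier \cite{FBS}, and for a wider family of inequalities by Maggi, Neumayer and Tomasetti \cite{MNT}. Such first order information says nothing about a totally geodesic boundary.

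(d) The proof has a local and a global part, as in the work of Aubin \cite{Aub} and Schoen \cite{Sch}; compare also Druet \cite{Dru}. It uses neither conformal covariance nor a positive mass theorem.
\end{remark}

The test functions used for Theorem~\ref{main} also give sharp information for $C>K$. Let $\omega_k$ be the volume of the unit ball in $\R^k$, and let $B^\Sigma(y,r)$ be an intrinsic ball of $\Sigma$.

\begin{theorem}\label{growth}
Let $(M,g)$ be as in Theorem~{\rm\ref{main}}, and assume in addition that $\Sigma$ has non-negative Ricci curvature. If $({\bf T})_C$ holds, then
\[
\sigma(B^\Sigma(y,r))\ge(K/C)^\gamma\,\omega_m r^m
\quad\text{for all } y\in\Sigma,\ r>0.
\]
\end{theorem}

For a complete $m$-manifold $N$ without boundary and with non-negative Ricci curvature, put $\AVR(N)=\lim_{r\to\infty}{\rm vol}(B(y,r))/(\omega_mr^m)$.

\begin{theorem}\label{product}
For such an $N$, inequality $({\bf T})_C$ holds on $N\times[0,\infty)$ if and only if $\AVR(N)\ge(K/C)^\gamma$.
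\end{theorem}

\begin{remark}\rm
By Theorem~\ref{product}, the constant in Theorem~\ref{growth} is optimal. By the Gauss equation, the extra hypothesis on $\Sigma$ holds whenever $M$ has non-negative sectional curvature. We do not prove Theorem~\ref{growth} without that hypothesis.
\end{remark}

Section~\ref{s2} contains the proof of Theorem~\ref{main}. Theorems~\ref{growth} and \ref{product} are proved in Section~\ref{s3}.

\section{Proof of Theorem~\ref{main}}\label{s2}

We need two standard consequences of the hypotheses.

\begin{itemize}
\item[(F1)] Shortest paths in $M$ are geodesics, and a geodesic in $M$ that is tangent to $\Sigma$ stays in $\Sigma$ (see \cite{Bis,ABB}). Thus a shortest path from $y\in\Sigma$ to an interior point leaves $\Sigma$ transversally and does not return to it.
\item[(F2)] For $o\in\Sigma$ and $s>0$ one has $\mu(B(o,s))\le\frac12\omega_ns^n$. If equality holds for all $s$, then $M$ is isometric to $\R^n_+$.
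\end{itemize}

By (F1), every interior point is the image under $\exp_o$ of an inward vector, so (F2) is Bishop's theorem. In the equality case, $\exp_o$ is an isometry of an open half-space onto the interior of $M$, and it extends to the completions.

Operators applied to functions on $\Sigma$ are the intrinsic ones. We write $H={\rm tr}\,\II$ and $|\Rm|^2=\sum R_{ijkl}^2$, and $R(X,Y,Y,X)$ has the sign of the sectional curvature. We assume $({\bf T})_K$ and show in six steps that $M$ is a half-space.

\begin{step}\rm
We begin with a substitute for the distance from an exterior point. The estimate is an oblique form of the Heintze--Karcher comparison \cite{HK}. Xia and Zheng \cite{XZ} use a related boundary inequality for rays arriving at $\Sigma$.

Let $D\subset\Sigma$ be closed, and let $\varphi:D\to(0,\infty)$ be continuous with compact sublevel sets. Suppose that $\varphi$ is smooth with $|\nabla\varphi|<1$ on a set $U\subset D$ which is open in $\Sigma$. Put
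\begin{equation}\label{rho}
\rho(x)=\min_{y\in D}\{\varphi(y)+d(y,x)\},\qquad x\in M.
\end{equation}
Then $\rho$ is $1$-Lipschitz, and $\rho\le\varphi$ on $D$. On $U$ define
\[
w=\frac{\varphi^2}2,\qquad W=\sqrt{2w-|\nabla w|^2},\qquad
\xi=\frac{\nabla w+W\nu}{\varphi},
\]
\[
\varepsilon=\Delta w-m-\frac{\langle\nabla w,\nabla W\rangle}{W},\qquad
h=WH+\frac{\II(\nabla w,\nabla w)}{W}\ge0.
\]
Here $\xi$ is the inward unit vector with tangential part $\nabla\varphi$. Let $\Phi(y,t)=\exp_y(t\xi(y))$. We follow each ray $\Phi(y,\cdot)$ until it returns to $\Sigma$ or $d\Phi$ degenerates, and we use the parameter $T=1+t/\varphi(y)$.

Near such a ray, the locally defined function $\varrho(\Phi(y,t))=\varphi(y)+t$ has gradient $\partial_t\Phi$. Let $A(T)$ be $\varphi(y)$ times its Hessian, acting on the orthogonal complement of the ray. In a parallel frame,
\begin{equation}\label{ricc}
A'+A^2+\varphi^2R(\cdot,\partial_t\Phi)\partial_t\Phi=0.
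\end{equation}
The pull-back of $\mu$ is $Wj^m\,dT\,d\sigma$, where $j(1)=1$ and $mj'/j={\rm tr}\,A$. We set $j=0$ beyond the end of the ray.

At $y$, the Hessian of $\varrho^2/2$ equals $\xi\otimes\xi+A(1)$, and its restriction to $T_y\Sigma$ is $\nabla^2w-W\II$. Writing $\perp$ for the projection onto $\xi^\perp$, we obtain
\begin{equation}\label{init}
(A(1)-I)(X^\perp,Y^\perp)=(\nabla^2w-g-W\II)(X,Y),\qquad X,Y\in T_y\Sigma.
\end{equation}
We have $\nu^\perp=-(\nabla w)^\perp/W$ and $W\langle\nabla w,\nabla W\rangle=(g-\nabla^2w)(\nabla w,\nabla w)$. Taking the trace over an orthonormal basis of $T_y\Sigma$ together with $\nu$ therefore gives
\[
{\rm tr}\,A(1)=m+\varepsilon-h.
\]
Let $A^\circ$ be the trace-free part of $A$, and put
\[
P=|A^\circ|^2+\varphi^2\Ric(\partial_t\Phi,\partial_t\Phi)\ge0,\qquad
\ell(T)=T+\frac{\varepsilon}{m}(T-1).
\]
The trace of \eqref{ricc} is $mj''=-Pj$. Hence, along the ray,
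\begin{equation}\label{lj}
m(\ell-j)(T)=h(T-1)+\int_1^T(T-S)P(S)j(S)\,dS\ge0.
\end{equation}

Suppose that $x$ is an interior point and that the minimum \eqref{rho} is attained at $y\in U$. By (F1) and the first variation formula, $x=\Phi(y,t)$ with $\rho(x)=\varphi(y)+t$. Since $\rho\le\varrho$ and $\rho$ is $1$-Lipschitz, this ray realizes the distance to $x$ from the level hypersurfaces of $\varrho$ near $y$. So it has no focal point before $x$. If $\Omega$ is a measurable set of such points $x$, the area formula yields
\begin{equation}\label{area}
\int_\Omega G(\rho)\,d\mu\le\int_UW\int_1^\infty G(\varphi T)\,j^m\,dT\,d\sigma
\end{equation}
for every Borel function $G\ge0$.
\end{step}

\begin{step}\rm
We now transplant the extremals \eqref{extr}. Fix $o\in\Sigma$. Let $D$ be the closed ball in $\Sigma$ with center $o$ and small radius $\delta$, and let $U$ be its interior. In normal coordinates $y$ on $D$ write
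\[
r=|y|,\qquad d\sigma=\Theta\,dy,\qquad Q(y)=\Ric^\Sigma_o(y,y).
\]
Then $\Theta=1-Q/6+O(r^3)$. By Gray \cite{Gray}, the mean of $\Theta$ over $\{|y|=r\}$ is
\begin{equation}\label{gray}
1-\frac{\Sc^\Sigma}{6m}r^2+
\frac{8|\Ric^\Sigma|^2-3|\Rm^\Sigma|^2+5(\Sc^\Sigma)^2-18\Delta\Sc^\Sigma}{360\,m(m+2)}r^4+O(r^6),
\end{equation}
with all curvatures evaluated at $o$. For $0<\lambda\le\delta$ take
\[
\varphi=(\lambda^2+r^2+2\alpha\lambda^2Q)^{1/2}.
\]
The constant $\alpha$ equals $0$ until Step~6. Since $\langle\nabla(r^2/2),\nabla Q\rangle=2Q$,
\begin{equation}\label{W}
W^2=\lambda^2\left(1-2\alpha Q-\alpha^2\lambda^2|\nabla Q|^2\right).
\end{equation}
We choose $\delta$ so small that $\varphi>r$, $\lambda/2\le W\le2\lambda$ and $|\varepsilon|\le1$ on $D$ for all these $\lambda$. Then $\rho\ge d(o,\cdot)$, and \eqref{area} applies to the interior points of $\{\rho<\delta\}$.

The functions $(\rho^{-\eta}-\tau)_+$, $\tau>0$, belong to ${\rm Lip}_0(M)$. We insert them in $({\bf T})_K$ and let $\tau\to0$. In view of \eqref{K}, this gives
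\begin{equation}\label{BE}
\mathcal B^{\frac{\eta}{\eta+1}}\le\mathcal E,\qquad\text{where}\quad
\mathcal B=\frac{\lambda^{\eta+1}}b\int_D\varphi^{-\gamma}d\sigma,\quad
\mathcal E=\frac{\eta\lambda^\eta}b\int_M\rho^{-\gamma}d\mu.
\end{equation}
For $M=\R^n_+$, $D=\partial\R^n_+$ and $\rho=|x+\lambda e_n|$, both quantities equal $1$.
\end{step}

\begin{step}\rm
This is the global part. It compares layer cake integrals, a device of Ledoux \cite{Led} also used in \cite{KO}. Since $\alpha=0$, we have $W=\lambda$ and $\varepsilon=r\partial_r\log\Theta$. Consider the condition
\begin{equation}\label{Ck}
\text{the mean of }\Theta\,(1+a\varepsilon)^m\text{ over }\{|y|=r\}\text{ is }1+O(r^k),
\end{equation}
required to hold uniformly for $a\in[0,1]$.

\emph{We claim that if \eqref{Ck} holds for some $k>\eta$, then $M$ is isometric to $\R^n_+$.}

We may suppose that $k<\eta+1$. The case $a=0$ of \eqref{Ck} gives $\mathcal B=1+O(\lambda^k)$. By \eqref{BE},
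\begin{equation}\label{lowE}
\liminf_{\lambda\to0}\lambda^{-\eta}(\mathcal E-1)\ge0.
\end{equation}
Let $V_\lambda(s)=\mu\{\rho<s\}$, and let $V^E_\lambda(s)$ be the volume of $\{x\in\R^n_+:|x+\lambda e_n|<s\}$. Then
\begin{equation}\label{cake}
\lambda^{-\eta}(\mathcal E-1)=\frac{\eta\gamma}{b}\int_0^\infty
\left(V_\lambda(s)-V_\lambda^E(s)\right)s^{-\gamma-1}ds,
\end{equation}
and
\[
\tfrac12\omega_n(s-\lambda)_+^n\le V^E_\lambda(s)\le\tfrac12\omega_ns^n,
\qquad V_\lambda(s)\le\mu(B(o,s)).
\]
For $s\le\delta$ we apply \eqref{area} to the indicator function of $[0,s)$. We have $j\le\ell=T(1+a\varepsilon)$ with $a=(T-1)/(mT)$. If $\Theta(1+a\varepsilon)^m$ is replaced by $1$, the resulting integral is exactly $V^E_\lambda(s)$. Only points with $r<s$ contribute, so \eqref{Ck} gives
\[
V_\lambda(s)-V^E_\lambda(s)\le c\,s^{n+k},\qquad s\le\delta,
\]
with $c$ independent of $\lambda$. Split \eqref{cake} at $s_0\in(0,\delta)$, let $\lambda\to0$, and use \eqref{lowE}. We get
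\[
\int_{s_0}^\infty\left(\tfrac12\omega_ns^n-\mu(B(o,s))\right)s^{-\gamma-1}ds
\le\frac{c\,s_0^{k-\eta}}{k-\eta}.
\]
The integrand is non-negative by (F2), and letting $s_0\to0$ shows that it vanishes. The claim follows from the equality case of (F2).

Condition \eqref{Ck} always holds with $k=2$. Since
\[
\Theta(1+a\varepsilon)^m=\Theta+ma\,r\partial_r\Theta+O(r^4),
\]
it holds with $k=4$ when $\Sc^\Sigma(o)=0$, by \eqref{gray}. If $\Sigma$ is flat, it holds for every $k$. It therefore remains to prove two implications:
\begin{equation}\label{goal}
\eta\ge2\ \Longrightarrow\ \Sc^\Sigma\equiv0,\qquad\qquad
\eta\ge4\ \Longrightarrow\ \Rm^\Sigma\equiv0.
\end{equation}
\end{step}

\begin{step}\rm
Assume from now on that $\eta\ge2$. We turn \eqref{BE} into an inequality between a curvature term of $M$ and an intrinsic term of $\Sigma$.

Replace $g,\varphi,\rho$ by $\lambda^{-2}g,\ \varphi/\lambda,\ \rho/\lambda$, and use the coordinates $x=y/\lambda$, so that $D=\{|x|\le\delta/\lambda\}$. The objects of Step~1 now refer to the rescaled data. Curvature tensors at $o$ still refer to $g$, so $Q=\lambda^2\Ric^\Sigma_o(x,x)$. Put
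\[
w_0=\tfrac12(1+|x|^2),\qquad f(w)=(2w)^{-\gamma/2},\qquad F=(\eta+2)f+f'.
\]
Then $w=w_0+\alpha Q$ and $b\mathcal B=\int_Df(w)\,d\sigma$.

By (F2) and $\gamma>n$, the region where the original function $\rho$ is at least $\delta$ contributes $O(\lambda^\eta)$ to $\mathcal E$. Hence \eqref{area} gives $\mathcal E\le\mathcal M-\mathcal G+O(\lambda^\eta)$, where
\[
\mathcal M=\frac\eta b\int_DfW\!\int_1^\infty T^{-\gamma}\ell^m\,dT\,d\sigma,\qquad
\mathcal G=\frac\eta b\int_DfW\!\int_1^\infty T^{-\gamma}(\ell^m-j^m)\,dT\,d\sigma.
\]
Expanding the left side of \eqref{BE} around $\mathcal B=1$, we find
\begin{equation}\label{master}
(\eta+1)\mathcal G\le\mathcal D+O(\lambda^\eta)+O((\mathcal B-1)^2),\qquad
\mathcal D:=(\eta+1)\mathcal M-\eta\mathcal B-1.
\end{equation}

We first bound $\mathcal G$ from below. Its integrand is non-negative by \eqref{lj}. As $\lambda\to0$, the rescaled manifolds converge smoothly to $\R^n_+$ on bounded sets. For fixed $(x,T)$ the ray therefore reaches the parameter $T$ when $\lambda$ is small, and
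\[
j\to T,\qquad W\to1,\qquad \varphi\xi\to x+\nu.
\]
Let $h_k$ and $P_k$ be the pointwise lower limits of $\lambda^{-k}h$ and $\lambda^{-k}P$. We combine \eqref{lj} with
\[
\ell^m-j^m\ge mj^{m-1}(\ell-j),\qquad
\int_S^\infty T^{-\eta-2}(T-S)\,dT=\frac{S^{-\eta}}{\eta(\eta+1)}.
\]
Fatou's lemma then gives
\begin{equation}\label{fatou}
\liminf_{\lambda\to0}\frac{(\eta+1)\mathcal G}{\lambda^k}\ge
\frac1b\int_{\R^m}f(w_0)\left(h_k+\int_1^\infty S^{1-\eta}P_k\,dS\right)dx.
\end{equation}

Next we rewrite $\mathcal D$. By the binomial theorem,
\[
\eta(\eta+1)\int_1^\infty T^{-\gamma}\ell^m\,dT
=\eta+1+\varepsilon+\kappa\varepsilon^2+O(|\varepsilon|^3),\qquad
\kappa=\frac{m-1}{m(\eta+2)}.
\]
Put $v=W-1$ and $z=\Delta w-m$, so that $W\varepsilon=z+vz-\langle\nabla w,\nabla v\rangle$. Since $2wf'=-\gamma f$, we have $f'|\nabla w|^2=-\gamma f-f'W^2$. Integration by parts, with boundary terms of size $O(\lambda^{\eta+1})$, yields
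\begin{align*}
\int_Dfz\,d\sigma&=\int_D\left[(\eta+1)f+f'W^2\right]d\sigma+O(\lambda^{\eta+1}),\\
-\int_Df\langle\nabla w,\nabla v\rangle\,d\sigma
&=\int_Dv\left[fz-(\eta+1)f-f'W^2\right]d\sigma+O(\lambda^{\eta+1}).
\end{align*}
Also $W^2(1-v)=1+\frac12(W^2-1)-\frac32v^2-v^3$. Consequently
\begin{align}
b(\mathcal D+1)={}&\int_D\left[F+\tfrac12f'\,(W^2-1)-\tfrac32f'v^2+2fvz+\kappa f\varepsilon^2\right]d\sigma\nonumber\\
&+O\left(\int_Df\,(|v|^3+|\varepsilon|^3)\,d\sigma\right)+O(\lambda^{\eta+1}),\label{D}
\end{align}
where $f,f',F$ are evaluated at $w$.

Finally, we record some Euclidean integrals. In every integral with respect to $dx$, the functions $f$, $F$ and their derivatives are evaluated at $w_0$. Remainders are controlled by
\begin{equation}\label{rem}
\int_D\lambda^k(1+|x|)^{k-\gamma}dx=O\left(\lambda^{\min\{k,\eta+1\}}|\log\lambda|\right).
\end{equation}
If $k<\eta+1$, the integral of the same function over $\R^m\setminus D$ is $O(\lambda^{\eta+1})$. For a homogeneous polynomial $Y$ of degree $k<\eta+1$, integrating ${\rm div}(f^{(i)}Yx)$ gives
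\begin{equation}\label{rec}
\int_{\R^m}f^{(i+1)}Y\,dx=-(\eta+1+2i-k)\int_{\R^m}f^{(i)}Y\,dx.
\end{equation}
In the same way, for $\eta>1$ and $\eta>3$ respectively,
\begin{equation}\label{mom}
\int_{\R^m}f|x|^2dx=\frac{mb}{\eta-1},\qquad
\int_{\R^m}f|x|^4dx=\frac{m(m+2)b}{(\eta-1)(\eta-3)}.
\end{equation}
\end{step}

\begin{step}\rm
\emph{We show that $\II=0$, $\Ric=0$ and $\Sc^\Sigma=0$ at every $o\in\Sigma$.}

With $\alpha=0$ we have $w=w_0$, $W=1$ and $\varepsilon=O(\lambda^2|x|^2)$. Thus $\mathcal B=1+O(\lambda^2)$, and \eqref{D}--\eqref{mom} give
\begin{equation}\label{D2}
\mathcal D=-\frac1{6b}\int_{\R^m}FQ\,dx+o(\lambda^2)
=-\frac{\Sc^\Sigma(o)}{2(\eta-1)}\lambda^2+o(\lambda^2).
\end{equation}
In particular $\mathcal G=O(\lambda^2)$ by \eqref{master}. Since $h_1\ge H(o)$, inequality \eqref{fatou} with $k=1$ forces $H(o)=0$, and convexity gives $\II_o=0$. The Gauss equation at $o$ now reads
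\begin{equation}\label{gauss}
\Sc^\Sigma=\Sc-2\Ric(\nu,\nu)\ge-\Ric(\nu,\nu).
\end{equation}

Next take $k=2$, and note that $P_2\ge\Ric_o(x+\nu,x+\nu)$. If $\eta=2$, the integral $\int_1^\infty S^{1-\eta}dS$ diverges, so $\Ric_o=0$. If $\eta>2$, the term $\Ric_o(x,\nu)$ integrates to zero in \eqref{fatou}. From \eqref{master}, \eqref{D2} and \eqref{gauss} we then obtain
\[
\frac{\Ric(\nu,\nu)}{\eta-2}\le-\frac{\Sc^\Sigma}{2(\eta-1)}\le\frac{\Ric(\nu,\nu)}{2(\eta-1)}.
\]
Hence $\Ric(\nu,\nu)=\Sc^\Sigma=0$ at $o$. By \eqref{gauss}, $\Sc(o)=0$, and so $\Ric_o=0$ again. In both cases the first implication in \eqref{goal} follows.
\end{step}

\begin{step}\rm
\emph{Let $\eta\ge4$. We show that $\Rm^\Sigma=0$ at every $o\in\Sigma$.}

The term $8|\Ric^\Sigma|^2$ in \eqref{gray} has the unfavorable sign. We cancel most of it by choosing
\[
\alpha=-\frac1{3(\eta+2)},
\]
and the shear of the rays will absorb the rest. Quadratic curvature corrections of test functions appear for $p=2$ in \cite{Mar,Alm}, and for the logarithmic Sobolev inequality in \cite{Cheng}.

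Put $e=\lambda(1+|x|)$. By Step~5, $Q$ is a harmonic polynomial. From \eqref{W} and $\Delta w_0=m+r\partial_r\log\Theta$ we get
\[
W^2-1=-2\alpha Q-\alpha^2|\nabla Q|^2,\qquad v=-\alpha Q+O(e^4),
\]
\[
z=-\tfrac13Q+O(e^3),\qquad\varepsilon=(2\alpha-\tfrac13)Q+O(e^3).
\]
Terms linear in $Q$ with radial coefficients integrate to zero. Hence $\mathcal B=1+O(\lambda^3)$. By \eqref{rem}, terms of size $f\cdot O(e^5)$ contribute $o(\lambda^4)$. Expanding \eqref{D} around $w_0$, with $d\sigma=\Theta\,dx$, we find
\begin{align*}
b\mathcal D={}&\int_DF\,(\Theta-1)\,dx
+\int_{\R^m}\left(-\frac\alpha6F'+\frac{\alpha^2}2F''\right)Q^2dx\\
&+\int_{\R^m}\left(\frac\alpha6f'Q^2-\alpha^2f''Q^2-\frac{\alpha^2}2f'|\nabla Q|^2\right)dx\\
&+\int_{\R^m}\left(-\frac32\alpha^2f'+\frac{2\alpha}3f
+\kappa\Big(2\alpha-\frac13\Big)^2f\right)Q^2dx+o(\lambda^4),
\end{align*}
where $\nabla Q$ is now the Euclidean gradient. Because $Q$ is harmonic,
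\[
\int_{\R^m} f'|\nabla Q|^2dx=-2\int_{\R^m} f''Q^2dx,
\]
so the last two terms on the second line cancel. By \eqref{rec}, when tested against a homogeneous quartic polynomial, the functions $f',F,F',F''$ may be replaced by $f$ times
\[
-(\eta-3),\qquad 5,\qquad-3(\eta-3),\qquad(\eta-1)(\eta-3),
\]
respectively. The spherical mean of $Q^2$ is $2\lambda^4|\Ric^\Sigma|^2|x|^4/(m(m+2))$. Using \eqref{mom}, and \eqref{gray} with $\Sc^\Sigma\equiv0$, we arrive at
\begin{equation}\label{D4}
\mathcal D=\frac{2\beta|\Ric^\Sigma|^2-\frac1{24}|\Rm^\Sigma|^2}{(\eta-1)(\eta-3)}\,\lambda^4+o(\lambda^4),
\end{equation}
where
\begin{align*}
\beta&=\frac1{18}+\frac{\eta-1}3\alpha+\frac{(\eta-3)(\eta+2)}2\alpha^2
+\kappa\Big(2\alpha-\frac13\Big)^2\\
&=\frac1{18(\eta+2)}+\frac\kappa9\Big(\frac{\eta+4}{\eta+2}\Big)^2
\le\Big(\frac1{18}+\frac{16}{81}\Big)\frac1{\eta+2}<\frac1{3(\eta+2)}.
\end{align*}
In particular $\mathcal G=O(\lambda^4)$ by \eqref{master}.

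We turn to the shear. For fixed $x$ put $\mathcal R_x=R_o(\cdot,x+\nu,x+\nu,\cdot)$, which is trace-free by Step~5. Since $\II\equiv0$, formula \eqref{init} shows that $\lambda^{-2}(A(1)-I)$ converges as $\lambda\to0$. By \eqref{ricc}, $\lambda^{-2}(A-T^{-1}I)$ then converges to a solution $Z$ of $(T^2Z)'=-T^2\mathcal R_x$. Therefore
\[
P_4(S)\ge|Z^\circ(S)|^2=S^{-4}\left|Z_0-\tfrac13S^3\mathcal R_x\right|^2
\]
for some matrix $Z_0$ independent of $S$.

By the Gauss and Codazzi equations and $\Ric_o=0$, in an orthonormal basis $(e_i)$ of $T_o\Sigma$ we have
\begin{equation}\label{Rx}
\mathcal R_x(e_i,e_j)=R^\Sigma(e_i,x,x,e_j)-\Ric^\Sigma_{ij},\qquad
\mathcal R_x(\nu,e_j)=\Ric^\Sigma(x,e_j).
\end{equation}

If $\eta=4$, then $\int_1^\infty S^{1-\eta}P_4\,dS=\infty$ whenever $\mathcal R_x\ne0$. So \eqref{fatou} forces $\mathcal R_x=0$ for all $x$, and \eqref{Rx} gives $\Rm^\Sigma_o=0$.

If $\eta>4$, minimizing over $Z_0$ yields
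\[
\int_1^\infty S^{1-\eta}P_4\,dS\ge
\frac{|\mathcal R_x|^2}9\left(\frac1{\eta-4}-\frac{\eta+2}{(\eta-1)^2}\right)
=\frac{|\mathcal R_x|^2}{(\eta-4)(\eta-1)^2}.
\]
Moreover, by \eqref{Rx},
\[
|\mathcal R_x|^2\ge|\Ric^\Sigma|^2-2\sum_{i,j}\Ric^\Sigma_{ij}R^\Sigma(e_i,x,x,e_j)
+2\sum_j\Ric^\Sigma(x,e_j)^2.
\]
Both sums have spherical mean $|x|^2|\Ric^\Sigma|^2/m$. Thus the spherical mean of $|\mathcal R_x|^2$ is at least $|\Ric^\Sigma|^2$. Now \eqref{master}, \eqref{fatou} with $k=4$, and \eqref{D4} give
\[
\frac{\eta-3}{(\eta-4)(\eta-1)}|\Ric^\Sigma|^2+\frac1{24}|\Rm^\Sigma|^2\le2\beta|\Ric^\Sigma|^2.
\]
The first coefficient exceeds $1/(\eta-1)$, whereas $2\beta<2/(3(\eta+2))$. Hence $\Rm^\Sigma_o=0$.

This proves \eqref{goal}, and Step~3 shows that $M$ is isometric to $\R^n_+$. The converse is the Euclidean inequality recalled in the introduction.\hfill$\square$
\end{step}

\section{Applications: boundary volume growth and best constants}\label{s3}

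\subsection{The trace inequality on products}

Let $N$ be a complete $m$-manifold without boundary and with non-negative Ricci curvature. Denote its measure by $\sigma$, and put $\vartheta=\AVR(N)$. We write $A_r$ for the open $r$-neighborhood of a set $A$. For non-empty bounded open $A\subset N$,
\begin{equation}\label{enl}
\sigma(A_r)^{1/m}\ge\sigma(A)^{1/m}+(\vartheta\omega_m)^{1/m}r.
\end{equation}
This follows by the argument of \cite{BK}. Take $y\in A$ and $s=r/(R+{\rm diam}\,A)$. All $s$-intermediate points between $A$ and $B(y,R)$ lie in $A_r$. The Brunn--Minkowski inequality \cite{CMS} gives
\[
\sigma(A_r)^{1/m}\ge(1-s)\sigma(A)^{1/m}+s\,\sigma(B(y,R))^{1/m},
\]
and we let $R\to\infty$.

\begin{proposition}\label{prop}
If $\vartheta>0$, then $({\bf T})_C$ holds on $M=N\times[0,\infty)$ with $C=\vartheta^{-1/\gamma}K$.
\end{proposition}

\noindent{\it Proof.} We symmetrize slice by slice, as in Ros \cite{Ros}. For a bounded open set $A\subset M$ with slices $A^t\subset N$, let
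\[
A^\star=\{(z,t)\in\R^n_+:\ \vartheta\omega_m|z|^m<\sigma(A^t)\}.
\]
If $|t-t'|<r$, the slice $(A_r)^t$ contains the $\sqrt{r^2-|t-t'|^2}$-neighborhood of $A^{t'}$. So \eqref{enl} gives $(A^\star)_r\subset(A_r)^\star$.

For $0\le u\in{\rm Lip}_0(M)$, define $u^\star\ge0$ by $\{u^\star>s\}=\{u>s\}^\star$, $s\ge0$. Let $\psi\ge0$ be continuous and non-decreasing, and let $0\le\tilde u\in{\rm Lip}_0(M)$. Applying the inclusion above to superlevel sets, we see that
\[
\tilde u(x)\ge u(y)-\psi(d(x,y))\quad\text{for all }x,y\in M
\]
implies the same relation between $\tilde u^\star$ and $u^\star$ on $\R^n_+$. With $\tilde u=u$ and $\psi$ linear, this shows that $u^\star\in{\rm Lip}_0(\R^n_+)$.

Now let $p'=p/(p-1)$ and take for $\tilde u$ the Hopf--Lax transform
\[
\mathcal H_\tau u(x)=\sup_y\Big\{u(y)-\frac{d(x,y)^{p'}}{p'\tau^{p'-1}}\Big\}.
\]
We obtain $\mathcal H_\tau(u^\star)\le(\mathcal H_\tau u)^\star$, and therefore
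\[
\vartheta\int_{\R^n_+}\left(\mathcal H_\tau(u^\star)-u^\star\right)dx\le\int_M(\mathcal H_\tau u-u)\,d\mu.
\]
After division by $\tau\in(0,1]$, the integrands are uniformly bounded and have uniformly bounded supports. As $\tau\to0$, they converge almost everywhere to $|\nabla u^\star|^p/p$ and $|\nabla u|^p/p$. Hence
\[
\vartheta\int_{\R^n_+}|\nabla u^\star|^p\,dx\le\int_M|\nabla u|^p\,d\mu,\qquad
\vartheta\int_{\partial\R^n_+}(u^\star)^q=\int_\Sigma u^q\,d\sigma.
\]
The Euclidean trace inequality for $u^\star$ finishes the proof, since $1/q-1/p=-1/\gamma$.\hfill$\square$

\subsection{Proof of Theorems~\ref{growth} and \ref{product}}

\noindent{\it Proof of Theorem~$\ref{growth}$.} Fix $o\in\Sigma$. Let $D$ be the whole component of $\Sigma$ containing $o$, let $r$ be the intrinsic distance from $o$, and let $U$ be the complement of the cut locus of $o$ in $D$. For any $\lambda>0$ we apply Step~1 to $\varphi=(\lambda^2+r^2)^{1/2}$.

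Suppose that the minimum \eqref{rho} for an interior point $x$ is attained at $y$. Choose an interior point $x_1$ close to $y$ on a shortest path from $y$ to $x$. The function $\rho(x_1)-d(\cdot,x_1)$ is smooth near $y$ and touches $\varphi$ from below there. So $r^2$ has a smooth lower support function at $y$. At a cut point of $o$, however, the second difference quotients of $r^2$ are unbounded below \cite[Proposition~2.5]{CMS}. Thus $y\in U$, and \eqref{area} holds with $\Omega$ the interior of $M$.

On $U$ we have $W=\lambda$, and $\varepsilon=\Delta(r^2/2)-m\le0$ by Laplacian comparison on $\Sigma$. Hence $j\le T$ by \eqref{lj}, and \eqref{area} gives $\mathcal E\le\mathcal B$. The integral $\mathcal B$ is finite by Bishop's inequality on $D$. As in Step~2, $({\bf T})_C$ implies
\[
\mathcal B^{\frac\eta{\eta+1}}\le(C/K)^p\,\mathcal E\le(C/K)^p\,\mathcal B,
\]
that is, $\mathcal B\ge(K/C)^\gamma$. On the other hand, by dominated convergence,
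\[
\mathcal B=\frac\gamma b\int_0^\infty\frac{\sigma(B^\Sigma(o,\lambda s))}{\lambda^m}\,
\frac{s\,ds}{(1+s^2)^{\gamma/2+1}}\longrightarrow\AVR(D)\qquad\text{as }\lambda\to\infty.
\]
So $\AVR(D)\ge(K/C)^\gamma$, and the Bishop--Gromov theorem gives the assertion for every radius.\hfill$\square$\\

\noindent{\it Proof of Theorem~$\ref{product}$.} The product has non-negative Ricci curvature, and its boundary is a totally geodesic copy of $N$. The condition is therefore necessary by Theorem~\ref{growth}. It is sufficient by Proposition~\ref{prop}.\hfill$\square$\\

The final example shows that both hypotheses of Theorem~\ref{main} are needed.

\begin{example}\label{ex}\rm
Let $p=2$. The energy
\[
\int_M\left(|\nabla u|^2+\frac{n-2}{4(n-1)}\Sc\,u^2\right)d\mu
+\frac{n-2}{2(n-1)}\int_\Sigma Hu^2\,d\sigma
\]
and the norm of $L^q(\Sigma)$ are conformally covariant \cite{Esc2}. On $\R^n_+$ and on the unit ball, this energy is at least $K^{-2}\|u\|_{L^q(\Sigma)}^2$. It follows that $({\bf T})_K$ holds on each of the following manifolds:
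\begin{itemize}
\item the complement of an open ball in $\R^n$, which is flat, has $H<0$, and is conformal to a punctured ball;
\item a half-space of hyperbolic space, which has totally geodesic boundary, has $\Sc<0$, and is conformal to a relatively open subset of $\R^n_+$.
\end{itemize}
\end{example}

\end{document}
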